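\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist{noitemsep}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\par\noindent\emph{Proof:}\ }{\hfill$\lrcorner$\medskip}
\newcommand{\Root}[2]{\textsc{Root}$(#1,#2)$}

\title{Graph Roots of Girth $2r+2$:\\ Fourth Powers and Projective Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fixed integers $r$ and $g$, the \Root{r}{g} problem asks whether a graph is the $r$-th power of a graph of girth at least $g$. Adamaszek and Adamaszek solved it in polynomial time for $g=2r+3$. For $g=2r+2$, a polynomial-time algorithm was known only for squares. We give one for fourth powers, that is, for \Root{4}{10}. We then identify an obstacle at the next exponent: for $r=5,8,11,\ldots$, the problem \Root{r}{2r+2} is at least as hard as testing isomorphism of the incidence graphs of finite projective planes. Finally, for every $r$, we find in polynomial time roots of girth at least $2r+2$ that have no leaves and whose cycles of length $2r+2$ overlap in a restricted way.
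\end{abstract}

\section{Introduction}

The \emph{$r$-th power} $H^r$ of a graph $H$ has the same vertices as $H$, and two distinct vertices are adjacent in it if their distance in $H$ is at most $r$. If $G=H^r$, then $H$ is an \emph{$r$-th root} of $G$. Deciding whether a graph has an $r$-th root is NP-complete for $r=2$~\cite{MS} and for every fixed $r\ge 3$~\cite{LN}. Roots that are trees, on the other hand, can be found in polynomial time~\cite{KC}. A lower bound on the girth of the root interpolates between these two cases and leads to the following problem.

\begin{center}
\fbox{\parbox{0.9\textwidth}{\Root{r}{g}\\[2pt]
\emph{Input:} A graph $G$.\\
\emph{Task:} Decide whether $G=H^r$ for a graph $H$ of girth at least $g$.}}
\end{center}

For squares the threshold is known. Farzad, Lau, Le and Tuy~\cite{FLLT} solved \Root{2}{6} in polynomial time, and Farzad and Karimi~\cite{FK} proved that \Root{2}{5} is NP-complete. For higher powers, Le and Nguyen~\cite{LN} solved \Root{3}{10}. Adamaszek and Adamaszek~\cite{AA10} then gave a polynomial-time algorithm for \Root{r}{2r+3} for every $r$. They also proved NP-completeness for $g\le r+1$ when $r$ is odd and for $g\le r+2$ when $r$ is even. Farzad and Karimi~\cite{FK} asked for the full dichotomy and conjectured that the problem is NP-complete for $g=2r+1$. Between this conjecture and the algorithm of~\cite{AA10} lies the single value $g=2r+2$. To our knowledge, no polynomial-time algorithm for it has been published for any $r\ge 3$.

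At this value the problem changes character. If a root has girth at least $2r+3$ and no leaves, then any one of its edges determines it~\cite{AA10}, and Levenshtein~\cite{Lev} conjectured that it is unique. Square roots of girth at least six are unique up to isomorphism, and a path with two edges determines such a root~\cite{AA11}. For $r\ge 3$ and girth $2r+2$, no bounded part of the root determines the rest. For example, if $H$ consists of $m$ internally disjoint paths of length $r+1$ with common ends, then $H^r$ has at least $m!$ roots of girth $2r+2$.

Our main result is that \Root{4}{10} can be solved in polynomial time (Theorem~\ref{thm:main}). The algorithm grows a root outwards from one vertex. At each vertex it has to match the middle parts of the branches of a breadth-first search tree with their outer parts. We give five conditions that the correct matching satisfies, and we prove that any other matching satisfying them only permutes parallel paths, as in the example above. Such permutations are automorphisms of $G$, so a fixed tie-breaking rule resolves them.

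We complement this by showing that, for every $r\ge5$ with $r\equiv 2\pmod 3$, a polynomial-time algorithm for \Root{r}{2r+2} would test the incidence graphs of projective planes for isomorphism in polynomial time (Theorem~\ref{thm:lower}). Miller~\cite{Miller} solved the latter problem in time $n^{O(\log\log n)}$, and we know of no polynomial-time algorithm for it. A related connection, between roots of subdivided digraphs and graph isomorphism, was found by Kutz~\cite{Kutz}.

Finally, our method applies to every $r$ if the root has no leaves and no two of its cycles of length $2r+2$ share two edges at a vertex of degree at least three (Theorem~\ref{thm:tame}). This class contains all leafless graphs of girth at least $2r+3$. We do not determine the complexity of \Root{r}{2r+2} for all $r$.

\section{Preliminaries}

\paragraph{Graphs.}
Graphs are finite and simple. Powers are taken componentwise, so we assume that the input graph $G$ is connected. It has vertex set $V$ and $n$ vertices. Throughout, $r\ge2$ is fixed and $\ell=r+1$. From now on, a \emph{root} is an $r$-th root of $G$ of girth at least $2\ell$. A graph is \emph{leafless} if it has minimum degree at least two.

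Paths, degrees and the distance $d$ refer to the root under discussion. We write $B(v,j)$ for the set of vertices at distance at most $j$ from $v$, and $B_v=B(v,r)$. The set $B_v$ is the closed neighborhood of $v$ in $G$, so it does not depend on the root. Vertices $u$ and $v$ are \emph{near} if $u\in B_v$, and \emph{far} otherwise. For $X\subseteq V$, let $X^\perp=\bigcap_{v\in X}B_v$.

The union of two distinct paths with the same ends contains a cycle. This gives the following facts, which we use freely.

\begin{observation}\label{obs:girth}
In a root, two distinct paths with the same ends have total length at least $2\ell$. In particular, the ends of a path of length $\ell$ are far, and each set $B_v$ induces a tree. In a leafless root, every path of length less than $2\ell-1$ can be extended at either end.
\end{observation}

\paragraph{Balls and branches.}
Small balls of a leafless root can be recovered from $G$ and a path.

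\begin{lemma}\label{lem:balls}
Let $H$ be a leafless root and $0\le j\le r$.
\begin{enumerate}[label=(\roman*)]
\item For every vertex $x$, we have $B(x,j)^\perp=B(x,r-j)$.
\item For every path $x_{-j}\ldots x_0\ldots x_j$, we have $\{x_{-j},\ldots,x_j\}^\perp=B(x_0,r-j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inclusions $\supseteq$ follow from the triangle inequality. For (i), let $v$ be near $x$ with $d(v,x)>r-j$. Extend a shortest path from $v$ to $x$ to length $\ell$. Its new end is in $B(x,j)$ and is far from $v$. For (ii), let $v$ be near all vertices of the path. The path lies in the tree induced by $B_v$, so one of its ends is at distance $d(v,x_0)+j$ from $v$. Hence $d(v,x_0)\le r-j$.
\end{proof}

Fix a vertex $x$ of a leafless root, and let $L_i$ be the set of vertices at distance $i$ from $x$. We call $(L_0,\ldots,L_r)$ the \emph{layering} of $x$. For $a\in L_1$ and $1\le i\le r$, let $L_i(a)$ consist of the vertices of $L_i$ whose shortest path from $x$ passes through $a$. Put $D_a=B_a\setminus B_x$. This is the set of ends of the paths of length $\ell$ that start with the edge $xa$.

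The \emph{branch} $T_a$ is the tree induced by $L_1(a)\cup\dots\cup L_r(a)\cup D_a$, with $a$ as its top vertex. The words \emph{parent}, \emph{child} and \emph{below} refer to this tree. Every vertex of $T_a$ outside $D_a$ has a child. Different branches are disjoint inside $B_x$, but the sets $D_a$ may intersect.

\begin{lemma}\label{lem:branches}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item For $1\le i\le r$, vertices $v\in L_i$ and $v'\in L_{\ell-i}$ are near if and only if they belong to the same branch.
\item For $a\in L_1$ and $1\le j<r$, we have $B(a,j)=B(x,j-1)\cup L_j(a)\cup L_{j+1}(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $v$ and $v'$ are in the same branch, then $d(v,v')\le\ell-2$. Otherwise they are joined by a path of length $\ell$ through $x$. For (ii), note that paths of length less than $r$ starting at $a$ stay in the tree induced by $B_x$.
\end{proof}

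By (ii), the sets $L_i(a)$ determine the layering of $a$. By (i), the layering of $x$ determines, for each $i$, the family of pairs $(L_i(a),L_{\ell-i}(a))$ with $a\in L_1$. For $2\le i\le r-1$, however, it does not say which pair belongs to which $a$. Finding this assignment is the main difficulty.

\paragraph{Tree roots.}
We use two algorithms as black boxes.

\begin{proposition}[\cite{KC}, {\cite[Section~2]{AA10}}]\label{prop:tree}
In polynomial time, one can find a tree that is an $r$-th root of a given graph, or decide that none exists. The same holds if, in addition, a vertex $v$ is given and the set of vertices at distance exactly $i$ from $v$ in the tree is prescribed for each $i=1,\ldots,r$.
\end{proposition}

\section{Fourth roots of girth at least ten}\label{sec:four}

\subsection{Structural lemmas}

We first describe, for arbitrary $r$, an ambiguity that $G$ cannot resolve. A \emph{thread} of a root is a path of length $\ell$ whose internal vertices have degree two. For $1\le i\le\ell/2$, the \emph{$i$-th pair} of a thread $xa_1\ldots a_rt$ is $\{a_i,a_{\ell-i}\}$; it is a singleton if $i=\ell/2$. Given a second thread $xb_1\ldots b_rt$ with the same ends, a \emph{swap} exchanges $a_i$ with $b_i$ and $a_{\ell-i}$ with $b_{\ell-i}$, for one value of $i$.

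\begin{lemma}\label{lem:swap}
Every swap is an automorphism of $G$. Hence it turns a root into an isomorphic root.
\end{lemma}
\begin{proof}
A vertex that is not internal to either thread has the same distance to $a_j$ and to $b_j$, for each $j$. The two threads form a cycle of length $2\ell$, so the far pairs among their internal vertices are exactly the pairs $\{a_j,b_{\ell-j}\}$. A swap permutes these pairs.
\end{proof}

For $i\ne\ell/2$, the exchanged pairs are \emph{matched twins} of $G$ in the sense of Golovach, Lima and Papadopoulos~\cite{GLP}, who observed that exchanging matched twins is an automorphism.

A \emph{bundle} is the set of all threads with two given ends, provided that there are at least two such threads. Fix a linear order on $V$, and compare disjoint sets by their least elements. A root is \emph{sorted} if, in each bundle, ordering the threads by their $i$-th pairs gives the same order for all $i$.

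\begin{lemma}\label{lem:sorted}
Let $H$ be a leafless root and $n>2\ell$. Then distinct bundles share only vertices of degree at least three, and $H$ can be made sorted by swaps.
\end{lemma}
\begin{proof}
Since $H$ is not a cycle of length $2\ell$, some end $x$ of a given bundle has degree at least three. Either the other end also has degree at least three, or the bundle is a cycle of length $2\ell$ whose vertices other than $x$ have degree two. In both cases, the bundle is recovered from any of its vertices of degree two by walking in both directions to the first vertex of larger degree. This proves the first statement. Consequently, swaps in one bundle do not affect the others. Within a bundle, they permute the $i$-th pairs arbitrarily and independently for each $i$.
\end{proof}

For the rest of this section, $r=4$. Fix a leafless root $H$ and a vertex $x$. For $a\in L_1$, write
\[U_a=L_2(a),\qquad V_a=L_3(a),\qquad W_a=L_4(a).\]
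The layering of $x$ gives us $W_a$ and $D_a$ for each $a$, and the unlabeled family of pairs $(U_b,V_b)$. The next two statements describe nearness within one branch and between two branches.

\begin{observation}\label{obs:branch}
Let $u\in U_a$, $v\in V_a$, $w\in W_a$ and $t\in D_a$. Then the following hold in $T_a$.
\begin{enumerate}[label=(\roman*)]
\item $u$ and $t$ are near if and only if $t$ is below $u$.
\item $v$ and $w$ are near if and only if they are below the same vertex of $U_a$.
\item If $w$ and $t$ are below the same vertex of $U_a$, then they are near if and only if they are below the same vertex of $V_a$.
\end{enumerate}
\end{observation}

Indeed, in each case the path in $T_a$ has length at most $3$ if the condition holds, and length exactly $5$ otherwise.

\begin{lemma}\label{lem:parallel}
Let $a\ne b$ and $D_a=D_b$. Then $v\in V_b$ and $w\in W_a$ are near if and only if some child of $w$ in $T_a$ is below $v$ in $T_b$.
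\end{lemma}
\begin{proof}
If such a child exists, then $d(v,w)\le3$. Conversely, let $Q$ be a path of length at most $4$ from $v$ to $w$. In the tree induced by $B_x$ these vertices have distance $7$, so $Q$ leaves $B_x$. Its first vertex $t$ outside $B_x$ is reached after at most three steps. Thus $t\in D_b$, and $Q$ runs in $T_b$ up to $t$. By parity, this part of $Q$ has length $2$, so $t$ is below $v$.

The rest of $Q$ joins $t$ to $w$ and has length at most $2$. These vertices are also joined in $T_a$, by a path of odd length at most $7$. By Observation~\ref{obs:girth} the two paths coincide. Hence $t$ is a child of $w$.
\end{proof}

Let $G[V_b,W_a]$ be the bipartite graph formed by the near pairs between $V_b$ and $W_a$. We write its components as $(X,Y)$, with $X\subseteq V_b$ and $Y\subseteq W_a$. We say that $b$ \emph{fits} $a$ if the following conditions hold.
\begin{enumerate}[label=(F\arabic*)]
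\item Every vertex of $U_b$ is near every vertex of $W_a$.
\item Every vertex of $D_a$ is near some vertex of $U_b$.
\item The graph $G[V_b,W_a]$ has exactly $|U_b|$ components, and each is complete bipartite with both sides nonempty.
\item For each component $(X,Y)$, there is $u\in U_b$ such that the sets $B_w\cap B_u\cap D_a$, for $w\in Y$, take at most $|X|$ different values.
\item For each component $(X,Y)$ and each $a'\in L_1\setminus\{a\}$ with $D_{a'}=D_a$, every vertex of $W_{a'}$ is near at most one vertex of $X$.
\end{enumerate}
These conditions involve $b$ only through the pair $(U_b,V_b)$. They can therefore be tested in polynomial time from $G$ and the layering of $x$.

\begin{lemma}\label{lem:selffit}
Every $a\in L_1$ fits itself.
\end{lemma}
\begin{proof}
For (F1), use the path through $a$. For (F2), use the ancestor in $U_a$. By Observation~\ref{obs:branch}(ii), the components of $G[V_a,W_a]$ correspond to the vertices $u\in U_a$: the set $X$ consists of the children of $u$, and $Y$ of its grandchildren. This gives (F3). By parts (i) and (iii) of the observation, the set $B_w\cap B_u\cap D_a$ depends only on the parent of $w\in Y$. This gives (F4).

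If $w\in W_{a'}$ violated (F5), then by Lemma~\ref{lem:parallel} it would be adjacent to two vertices of $D_a$ below $u$. There would then be two paths of length $4$ from $u$ to $w$, which is impossible.
\end{proof}

The following lemma is the core of the algorithm. Its proof shows that a wrong assignment either permutes threads or produces an affine plane with too many parallel classes. Similar reasoning with traces appears in the study of regular points of generalized polygons; see~\cite[Chapter~6]{VM}.

\begin{lemma}\label{lem:key}
Let $\sigma$ be a permutation of $L_1$ such that $\sigma(a)$ fits $a$ for every $a$. If $\sigma(a)\ne a$, then $D_{\sigma(a)}=D_a$ and $|D_a|=1$.
\end{lemma}
\begin{proof}
Let $Z$ be a cycle of $\sigma$ of length at least two. Throughout the proof, $a$ is an arbitrary element of $Z$, and
\[b=\sigma(a),\qquad q=|U_b|,\qquad q'=|U_{\sigma(b)}|.\]

\begin{claim}\label{cl:common}
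All sets $D_a$ with $a\in Z$ are equal to one set $D$. For every $w\in W_a$ and $u\in U_b$, exactly one child of $w$ is below $u$ in $T_b$. In particular, $w$ has exactly $q$ children.
\end{claim}
\begin{claimproof}
Vertices $u\in U_b$ and $w\in W_a$ are joined by a path of length $6$ through $x$, and they are near by (F1). Hence $d(u,w)=4$.

Let $t\in D_a$ have parent $w$. By (F2), some $u\in U_b$ is near $t$. The edge $tw$ lies in the tree induced by $B_u$, so $d(u,t)=3$. Thus $t\in B_b\setminus B_x=D_b$. We obtain $D_a\subseteq D_b$, and going around $Z$ gives equality.

Now take any $u\in U_b$ and $w\in W_a$. Exactly one neighbor of $w$ is near $u$, namely its neighbor on the shortest path to $u$. This neighbor is not the parent of $w$, by Lemma~\ref{lem:branches}(i). It is therefore a child of $w$, and Observation~\ref{obs:branch}(i) completes the proof.
\end{claimproof}

Every vertex of $D$ has exactly one neighbor in $W_a$ and one in $W_b$. For $s\in W_b$, let the \emph{line} $\lambda(s)$ be the set of vertices of $W_a$ that have a common neighbor with $s$ in $D$. The lines of two distinct vertices of $W_b$ share at most one vertex, since two shared vertices would give a cycle of length $8$.

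\begin{claim}\label{cl:lines}
Let $(X,Y)$ be a component of $G[V_b,W_a]$.
\begin{enumerate}[label=(\roman*)]
\item The set $X$ consists of exactly one child of each vertex of $U_b$. Each vertex of $U_b$ has $q$ children, and $|V_b|=q^2$.
\item For each $v\in X$, the lines of the children of $v$ partition $Y$ into sets of size $q'$.
\item We have $|Y|\le qq'$.
\end{enumerate}
\end{claim}
\begin{claimproof}
By (F3), $X$ is the set of vertices of $V_b$ near any given $w\in Y$. By Lemma~\ref{lem:parallel}, these are the ancestors in $V_b$ of the children of $w$. By Claim~\ref{cl:common}, there is exactly one below each vertex of $U_b$. Since there are $q$ components, (i) follows.

Let $v\in X$, and send each vertex of $D$ below $v$ to its neighbor in $W_a$. This map has image $Y$ by Lemma~\ref{lem:parallel} and is injective by Claim~\ref{cl:common}. Each child of $v$ has $q'$ children, by Claim~\ref{cl:common} applied to $b$. This proves (ii).

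For (iii), take $u$ as in (F4), and let $v$ be its child in $X$. Suppose that $w\in\lambda(s)$ and $w'\in\lambda(s')$, where $s$ and $s'$ are distinct children of $v$. Let $t\in D$ be the common neighbor of $w$ and $s$, and let $t'\in D$ be that of $w'$ and $s'$. Then $t$ is near $u$ and $w$. It is far from $w'$, because $t\,s\,v\,s'\,t'\,w'$ is a path of length $5$. So $w$ and $w'$ give different sets in (F4). Hence $v$ has at most $|X|=q$ children, and (iii) follows from (ii).
\end{claimproof}

Suppose that $q=1$ for some choice of $a\in Z$. Then there is a single component, and $|D|=|W_a|\le q'$. Claim~\ref{cl:lines}(i), applied to $b$, gives $(q')^2=|V_{\sigma(b)}|\le|D|$. Hence $q'=1$ and $|D|=1$, as required.

It remains to exclude the case in which $|U_z|\ge2$ for all $z\in Z$. In this case $X$ contains two vertices $v$ and $v'$. The line of a child of $v$ has $q'$ vertices, and they lie on the lines of distinct children of $v'$. Thus $(q')^2\le|Y|\le qq'$, and so $q'\le q$. Going around $Z$, we find that all the sets $U_z$ have the same size $q\ge2$, and that $|Y|=q^2$.

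\begin{claim}\label{cl:plane}
Any two vertices of $V_a$ with different parents are both near some vertex of $W_b$.
\end{claim}
\begin{claimproof}
Fix a component $(X,Y)$ and $v\in X$. Every vertex of $Y$ is joined to $v$ by a path of length $3$ through $D$. Two vertices of $Y$ therefore have different parents in $V_a$, as otherwise there would be a cycle of length at most $8$. By Claim~\ref{cl:lines}(i), applied to $\sigma^{-1}(a)$, we have $|V_a|=q^2$, and each vertex of $U_a$ has $q$ children. So taking parents is a bijection from $Y$ to $V_a$, and exactly $q$ vertices of $Y$ are below each vertex of $U_a$.

Two vertices on a common line are joined by a path of length $4$ through $W_b$. They cannot be below the same vertex of $U_a$, since this would give a second path of length at most $4$.

Let $w\in Y$ be below $u\in U_a$. It lies on one line for each vertex of $X$. These $q$ lines meet only in $w$, so they cover $q(q-1)$ other vertices of $Y$, none of them below $u$. There are only $q^2-q$ vertices of $Y$ that are not below $u$. Hence each such vertex $w'$ lies on a common line $\lambda(s)$ with $w$. The parents of $w$ and $w'$ are then both at distance at most $3$ from $s$.
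\end{claimproof}

Let $c=\sigma^{-1}(a)$. By Claim~\ref{cl:lines}(i), each of the $q$ components of $G[V_a,W_c]$ contains exactly one child of every vertex of $U_a$. If $c\ne b$, apply Claim~\ref{cl:plane} to two vertices of $V_a$ in the same component. This contradicts (F5) for the fact that $a$ fits $c$. If $c=b$, apply Claim~\ref{cl:plane} to two vertices of $V_a$ that have different parents and lie in different components. They have a common neighbor in $G[V_a,W_c]$, which is again a contradiction.
\end{proof}

\subsection{The algorithm}

We begin with leafless roots.

\begin{theorem}\label{thm:leafless}
Let $r=4$. In polynomial time, one can compute a list of leafless roots of $G$ such that every leafless root can be turned into a member of the list by swaps.
\end{theorem}
\begin{proof}
If $n\le10$, we list all leafless roots by brute force. Otherwise, by Lemma~\ref{lem:sorted}, it suffices to list all sorted leafless roots. Let $H$ be one of them.

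\begin{claim}\label{cl:step}
From $G$ and the layering of a vertex $x$ in $H$, the layerings of all neighbors of $x$ can be computed in polynomial time.
\end{claim}
\begin{claimproof}
Compute the sets $W_a$ and $D_a$ and the unlabeled pairs $(U_b,V_b)$. Form the bipartite graph that joins each $a\in L_1$ to the pairs that fit it. By Lemma~\ref{lem:selffit} this graph has a perfect matching, and we compute one.

We have $D_a=\{t\}$ exactly when $xa$ is the first edge of a thread from $x$ to $t$. So the sets $D_a$ reveal the bundles with end $x$. By Lemma~\ref{lem:key}, the matching is correct, except that it may permute the second pairs of the threads within each of these bundles. For each bundle we thus know the set of its first pairs and the set of its second pairs. Since $H$ is sorted, matching them in increasing order is correct. We now know all the sets $L_i(a)$, and Lemma~\ref{lem:branches}(ii) gives the required layerings.
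\end{claimproof}

We try every sequence of nine vertices as a path $x_{-4}\ldots x_4$ of $H$. For a correct choice, Lemma~\ref{lem:balls}(ii) gives the layering of $x_0$. We then perform a breadth-first search from $x_0$, applying Claim~\ref{cl:step} once to each vertex. The layering of a vertex includes its neighborhood, so the search recovers $H$.

A choice is discarded if some step cannot be carried out, or if the resulting graph is not a leafless root of $G$. There are at most $n^9$ choices, and each takes polynomial time.
\end{proof}

To allow leaves, we follow the scheme of Adamaszek and Adamaszek~\cite[Section~4]{AA10}: find the core, and then attach trees to it. An extra step is needed, because a swap in the core may be incompatible with the attached trees.

\begin{theorem}\label{thm:main}
\Root{4}{10} can be solved in polynomial time, and a root can be found within the same time if one exists.
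\end{theorem}
\begin{proof}
We first look for a tree root using Proposition~\ref{prop:tree}. Suppose that there is none. The algorithm below verifies each graph before returning it, so it suffices to show that it succeeds when $G$ has a root $H$.

The \emph{core} $C$ of $H$ is the leafless graph obtained by repeatedly deleting leaves. The graph $H$ consists of $C$ and a tree $H_v$ attached at each $v\in V(C)$. The \emph{depth} of a vertex of $H_v$ is its distance from $v$. The core is a root of $G[V(C)]$.

\begin{claim}\label{cl:core}
The set $V(C)$ can be computed from $G$ in polynomial time.
\end{claim}
\begin{claimproof}
Call $u$ \emph{dominated} if $B_u\subseteq B_v$ for some $v\ne u$. If $u\notin V(C)$ and the subtree hanging from $u$ has height less than $r$, then $u$ is dominated by its neighbor toward $C$. Every other vertex $u$ starts two paths of length $r$ with different first edges. For any $v\in B_u\setminus\{u\}$, one of them extends the shortest path from $v$ to $u$ to length $\ell$. The new end is near $u$ and far from $v$, so $u$ is not dominated.

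Thus deleting all dominated vertices at once removes whole pendant subtrees of $H$, including all its leaves. This does not change the remaining distances. Repeating the operation leaves exactly $V(C)$.
\end{claimproof}

We apply Theorem~\ref{thm:leafless} to $G[V(C)]$ and process every graph on the list. If $|V(C)|\le10$, then $C$ itself is listed. Otherwise some listed graph $C'$ differs from $C$ only by swaps.

\begin{claim}\label{cl:ties}
From $G$ and $C'$, one can compute in polynomial time a graph $C''$ that is the core of some root of $G$.
\end{claim}
\begin{claimproof}
For $p\notin V(C)$, let $R_p=V(C)\cap(B_p\cap V(C))^\perp$. If $p\in V(H_v)$ has depth $j\le r$, then Lemma~\ref{lem:balls}(i), applied to $C$, shows that $R_p$ is the ball of radius $j$ around $v$ in $C$. If $p$ has larger depth, then $R_p=V(C)$. So $|R_p|=3$ exactly when $p$ is adjacent to a vertex $v$ that has degree two in $C$. In that case $R_p=N_C[v]$.

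The bundles of $C$ and $C'$ have the same ends and the same pairs; only the assignment of second pairs to first pairs may differ. Call a first pair and a second pair of the same bundle \emph{tied} if some $R_p$ of size three meets both. This happens exactly when the two pairs lie on one thread of $C$ and an internal vertex of that thread has a neighbor outside $C$.

Obtain $C''$ from $C'$ by swaps that put tied pairs on the same thread. Then $C''$ differs from $C$ only in the assignment among the untied pairs. The threads of $C$ containing these pairs are also threads of $H$. Performing the corresponding swaps in $H$ gives, by Lemma~\ref{lem:swap}, a root with core $C''$.
\end{claimproof}

We may therefore assume that $C$ is known. If $p\in V(H_v)$ has depth $j$ with $1\le j\le r$, then $B_p\cap V(C)$ is the ball of radius $r-j$ around $v$ in $C$. This ball induces a tree with center $v$ and radius $r-j$, so it determines $v$ and $j$.

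The vertices of depth greater than $r$ are those near no core vertex. Such a vertex is near only vertices of its own tree $H_v$. Each component of the subgraph of $G$ that they induce has a neighbor in $G$ of depth between $1$ and $r$, and this neighbor identifies $v$.

Hence we know each set $V(H_v)$ and its vertices of depth $1,\ldots,r$. By Proposition~\ref{prop:tree}, we find a tree root of $G[V(H_v)]$ with these depth sets and attach it at $v$. A tree with these properties exists, since $H_v$ is one. The distance between vertices of different trees is the sum of their depths and the corresponding distance in $C$. The resulting graph is therefore an $r$-th root of $G$, and it has the same girth as $C$.
\end{proof}

\section{A lower bound for \Root{r}{2r+2}}\label{sec:lower}

In this section $\ell=r+1=3k$ for a fixed $k\ge2$. The idea is that the $r$-th power of a subdivided projective plane is the join of two graphs, each of which determines the plane. We take these two graphs from different planes.

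Let $\Pi$ be a projective plane of order $q\ge2$. Its \emph{incidence graph} $I(\Pi)$ is $(q+1)$-regular, has girth $6$, and has $2(q^2+q+1)$ vertices. Conversely, every $(q+1)$-regular graph of girth at least $6$ with this many vertices is the incidence graph of a projective plane; this is the equality case of the Moore bound~\cite[Chapter~23]{Biggs}. A \emph{flag} is an incident point--line pair. Flags $(p,L)$ and $(p',L')$ are \emph{opposite} if $p\notin L'$ and $p'\notin L$. We define three more graphs.
\begin{itemize}
\item $S(\Pi)$ is obtained from $I(\Pi)$ by replacing each edge with a path of length $k$. It has girth $2\ell$. For a flag $f=(p,L)$ and $1\le j<k$, let $(f,j)$ be the vertex on the path of $f$ at distance $j$ from $p$.
\item $N(\Pi)$ joins each point to the lines that do not contain it. It is $q^2$-regular.
\item $O(\Pi)$ joins $(f,j)$ to $(f',j')$ if $j+j'=k$ and the flags $f$ and $f'$ are opposite. It is $q^3$-regular.
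\end{itemize}

\begin{lemma}\label{lem:far}
The complement of $S(\Pi)^r$ is the disjoint union of $N(\Pi)$ and $O(\Pi)$.
\end{lemma}
\begin{proof}
Any two points, and any two lines, are at distance at most $2k$. So a point or a line is near every $(f,j)$. A point and a line are at distance $3k$ if they are not incident, and at distance $k$ otherwise.

Let $f=(p,L)$ and $f'=(p',L')$. The distance between $(f,j)$ and $(f',j')$ is at most $2k+j+j'$ and at most $4k-j-j'$. Thus they can be far only if $j+j'=k$. If $p\in L'$ or $p'\in L$, their distance is less than $3k$. If the flags are opposite and $j+j'=k$, then every route through an end of each of the two paths has length at least $3k$.
\end{proof}

The next lemma is an elementary instance of the principle that opposition determines a thick spherical building, studied by Abramenko and Van Maldeghem~\cite{AVM}.

\begin{lemma}\label{lem:determine}
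Each of $N(\Pi)$ and $O(\Pi)$ determines $I(\Pi)$ up to isomorphism. In neither graph do two distinct vertices have the same neighborhood.
\end{lemma}
\begin{proof}
Two distinct points, or two distinct lines, have exactly $q^2-q$ common neighbors in $N(\Pi)$. Hence $N(\Pi)$ is connected and its neighborhoods are distinct. Its bipartite complement is $I(\Pi)$.

Vertices $(f,j)$ and $(f',j')$ of $O(\Pi)$ have a common neighbor only if $j=j'$. In that case we count the flags $(y,M)$ opposite to both of the distinct flags $f=(p,L)$ and $f'=(p',L')$. If $p=p'$, there are $q^2-q$ choices for $y$ and then $q$ for $M$, giving $q^2(q-1)$. The case $L=L'$ is dual. Otherwise there are again $q^2-q$ choices for $y$. At most $q-1$ of them lie on the line $pp'$ and leave $q$ choices for $M$; the others leave $q-1$. The total is at most $(q-1)(q^2-q+1)<q^2(q-1)$.

All these counts are less than $q^3$, so the neighborhoods are distinct. Joining the vertices with exactly $q^2(q-1)$ common neighbors gives $k-1$ disjoint copies of the line graph of $I(\Pi)$. By Whitney's theorem~\cite{Whitney}, a connected graph with more than four vertices is determined by its line graph.
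\end{proof}

\begin{lemma}\label{lem:reduction}
Let $\Pi_1$ and $\Pi_2$ be projective planes of order $q$. Let $G$ be the complement of the disjoint union of $N(\Pi_1)$ and $O(\Pi_2)$. Then $G$ has a root if and only if $I(\Pi_1)\cong I(\Pi_2)$.
\end{lemma}
\begin{proof}
If $I(\Pi_1)\cong I(\Pi_2)$, then $N(\Pi_1)\cong N(\Pi_2)$, and $G\cong S(\Pi_2)^r$ by Lemma~\ref{lem:far}.

Conversely, let $H$ be a root of $G$. Color the vertices of $N(\Pi_1)$ red and the others blue. Far vertices have the same color. A leaf $u$ with neighbor $v$ would satisfy $B_u\subseteq B_v$. This is impossible, since $N(\Pi_1)$ and $O(\Pi_2)$ are regular and have distinct neighborhoods. So $H$ is leafless.

In this proof, all walks are non-backtracking. Let $\chi$ be any function on $V$ that takes equal values on far vertices, such as the color. It has two properties.
\begin{enumerate}[label=(P\arabic*)]
\item Along every walk, $\chi$ is periodic with period $\ell$.
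\item Two walks of equal length starting at $v$ have the same sequence of values of $\chi$, provided that some edge at $v$ is the first edge of neither.
\end{enumerate}
Property (P1) holds because the ends of a path of length $\ell$ are far. For (P2), prepend to both walks a walk of length $\ell$ ending with the unused edge, and apply (P1). Note that (P2) applies whenever the walks have the same first edge or $\deg v\ge3$.

The first claim is a discrete form of a rigidity phenomenon of Lytchak~\cite{Lytchak} for sets that are closed under taking antipodes.

\begin{claim}\label{cl:polygon}
If $u$ and $v$ are far, then every neighbor of $u$ is near $v$.
\end{claim}
\begin{claimproof}
Let $\varphi(v)$ be the distance from $v$ to the closest vertex of the other color; note that $\varphi(v)<\ell$. We first show that $d(u,v)=\ell$ implies $\varphi(u)=\varphi(v)$. Extend a shortest path from $u$ to $v$ to a two-way infinite walk $(p_j)$ with $p_0=u$ and $p_\ell=v$. Let $Q$ be a path of length $h=\varphi(v)$ from $v$ to the other color. If $Q$ starts with the edge $vp_{\ell-1}$, then $p_{\ell-h}$ has the other color by (P2), and so does $p_{-h}$ by (P1). Otherwise $p_0\ldots p_\ell$ followed by $Q$ is a walk, and $p_h$ has the other color by (P1). Hence $\varphi(u)\le\varphi(v)$, and equality follows by symmetry.

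Suppose that some ordered pair $(u,v)$ has $d(u,v)>\ell$, and choose one with $\varphi(u)$ minimum. All neighbors of $u$ are far from $v$ and thus have the color of $u$. So some neighbor $u'$ has $\varphi(u')=\varphi(u)-1$. By minimality, $d(u',v)=\ell$. Then $\varphi(v)=\varphi(u')<\varphi(u)$, and the pair $(v,u)$ contradicts minimality. Hence all far pairs are at distance exactly $\ell$.

If both ends of an edge were far from $v$, then this edge and two shortest paths from $v$ would form a cycle of length $2\ell+1$. Since $\ell$ and $2\ell+1$ are coprime, (P1) makes this cycle monochromatic. Every vertex is reached by a walk that starts with $\ell$ steps along the cycle. So all vertices would have the same color, a contradiction.
\end{claimproof}

\begin{claim}\label{cl:subdivision}
There is a projective plane $\Pi$ of order $q$ with $H\cong S(\Pi)$.
\end{claim}
\begin{claimproof}
Let $u$ and $v$ be far. By Claim~\ref{cl:polygon}, every edge at $u$ starts a path of length $\ell$ to $v$. By the girth bound, these paths end with different edges. By symmetry, $\deg u=\deg v$. Thus (P1) and (P2) also hold for the degree.

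For a two-way infinite walk, let $M$ be the product of $\deg w-1$ over $\ell$ consecutive vertices $w$, and let $m$ be the number of red vertices among them. By (P1) and (P2), these numbers are determined by any one edge of the walk. Any two adjacent edges lie on a common walk, so $M$ and $m$ are constants of $H$.

By Claim~\ref{cl:polygon}, the vertices far from $u$ correspond bijectively to the paths of length $\ell$ that start with a fixed edge at $u$. By (P2), there are $M/(\deg u-1)$ such paths. Put $\beta=M/q^3$. Then blue vertices have degree $\beta+1$, and red vertices have degree $q\beta+1$. In particular, $\beta$ is a positive integer, and
\[q^3\beta=M=q^m\beta^\ell.\]

If $\beta\ge2$, then $m\le2$ and all degrees are at least three. By (P2), the neighbors of any vertex then have a common color. Both colors occur, so they alternate along every walk. This gives $m\ge\lfloor\ell/2\rfloor\ge3$, a contradiction. Hence $\beta=1$ and $m=3$.

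So blue vertices have degree $2$, and red vertices have degree $q+1\ge3$. By (P2), the distance from a red vertex to the next red vertex is the same along every walk leaving it. Thus red vertices are equally spaced along each walk, and the spacing is $\ell/3=k$. Therefore $H$ arises from a $(q+1)$-regular graph on the $2(q^2+q+1)$ red vertices by replacing each edge with a path of length $k$. That graph has girth at least $6$, so it is the incidence graph of a projective plane.
\end{claimproof}

By Lemma~\ref{lem:far} and a comparison of degrees, $N(\Pi)\cong N(\Pi_1)$ and $O(\Pi)\cong O(\Pi_2)$. Lemma~\ref{lem:determine} now gives $I(\Pi_1)\cong I(\Pi)\cong I(\Pi_2)$.
\end{proof}

Planes of different orders have non-isomorphic incidence graphs, and the graph $G$ in Lemma~\ref{lem:reduction} can be built in polynomial time. We obtain the following theorem.

\begin{theorem}\label{thm:lower}
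For every fixed $r\ge5$ with $r\equiv2\pmod3$, testing whether two finite projective planes have isomorphic incidence graphs reduces in polynomial time to \Root{r}{2r+2}.
\end{theorem}

\section{Roots with few shortest cycles}\label{sec:tame}

We return to arbitrary $r\ge2$. A root is \emph{tame} if any two edges meeting at a vertex of degree at least three lie together on at most one cycle of length $2\ell$. Every root of girth at least $2r+3$ is tame. So is the union of any number of threads with common ends.

\begin{theorem}\label{thm:tame}
For every fixed $r\ge2$, one can find a tame leafless root of $G$, or decide that none exists, in polynomial time.
\end{theorem}
\begin{proof}
If $n\le2\ell$, we use brute force. Otherwise, swaps preserve the isomorphism type, so by Lemma~\ref{lem:sorted} it suffices to find a sorted tame leafless root $H$. As in Theorem~\ref{thm:leafless}, we guess a path of length $2r$, compute the layering of its middle vertex, and propagate layerings by breadth-first search. We may assume that the middle vertex has degree at least three, unless $H$ is a cycle, in which case its length exceeds $2\ell$.

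Suppose that the search reaches a vertex $x$ of degree two from a neighbor $y$. Then $L_i(y)=L_i\cap B(y,i-1)$ is known for every $i$, and the rest of $L_i$ belongs to the other branch. Hence we only need to treat vertices $x$ at which any two edges lie on at most one cycle of length $2\ell$.

We determine the branches at $x$ from the outside in. Suppose that $i+1\le\ell/2$, and that $L_i(a)$ and $L_{\ell-i}(a)$ are known for every $a\in L_1$; this holds for $i=1$. Lemma~\ref{lem:branches}(i) gives the unlabeled pairs $(L_{i+1}(b),L_{\ell-i-1}(b))$. Say that $b$ \emph{continues} $a$ if the following conditions hold.
\begin{enumerate}[label=(C\arabic*)]
\item Every vertex of $L_{i+1}(b)$ is near every vertex of $L_{\ell-i}(a)$.
\item If $L_i(a)=\{v\}$ and $L_{i+1}(b)=\{u\}$, then $B_v\setminus B_u\subseteq L_{\ell-i-1}$.
\end{enumerate}

Every $a$ continues itself. For (C1), use the path through $a$. In (C2), the path from $x$ to $u$ has internal vertices of degree two. A vertex of $B_v\setminus B_u$ is then reached from $v$ by a path of length $r$ through $x$, so it lies in $L_{r-i}$.

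\begin{claim}\label{cl:continue}
If $b\ne a$ continues $a$, then $D_a=\{t\}$ for some $t\in D_b$.
\end{claim}
\begin{claimproof}
Any $u\in L_{i+1}(b)$ and $w\in L_{\ell-i}(a)$ are joined by a path of length $\ell+1$ through $x$. By (C1), they are also joined by a path of length at most $\ell-1$. The two paths form a cycle of length $2\ell$ through the edges $xa$ and $xb$, and different pairs $(u,w)$ give different cycles. Hence $L_{i+1}(b)$ and $L_{\ell-i}(a)$ are singletons.

Write the cycle as $xa_1\ldots a_r\,t\,b_r\ldots b_1x$, where $a_1=a$ and $b_1=b$. Then $t\in D_a\cap D_b$, and $a_j$ has degree two for $j<\ell-i$. Condition (C2) applies with $v=a_i$ and $u=b_{i+1}$.

Suppose that $a_{\ell-m}$ has a third neighbor, where $1\le m\le i$. Follow a path of length $i-m+1$ from $a_{\ell-m}$ through this neighbor, and let $s$ be its end. The path from $u$ to $s$ through $t$ has length $\ell$, so $s$ is far from $u$. Also $d(v,s)\le\ell-2m+1\le r$. By (C2), $d(x,s)=\ell-i-1$. But $x$ and $s$ are also joined by a path through $a$ of length $\ell+i+1-2m$, which is greater than $\ell-i-1$. These two paths have total length less than $2\ell$, a contradiction. So $xa_1\ldots a_rt$ is a thread, and $D_a=\{t\}$.
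\end{claimproof}

Compute a perfect matching that assigns to each $a$ a pair that continues it. Applying Claim~\ref{cl:continue} around the cycles of the corresponding permutation shows that the matching errs only within bundles with end $x$. In each such bundle, we match the $(i+1)$-th pairs to the $i$-th pairs in increasing order. This is correct because $H$ is sorted.

After fewer than $r$ rounds all sets $L_i(a)$ are known, and Lemma~\ref{lem:branches}(ii) lets the search continue. Finally, we check that the resulting graph is a tame leafless root. For fixed $r$, all steps take polynomial time.
\end{proof}

\section{Conclusion}

We lowered the girth needed to recognize fourth powers in polynomial time from $11$ to $10$. We also showed that the corresponding improvement for $r=5,8,11,\ldots$ would give a polynomial-time isomorphism test for incidence graphs of projective planes.

Our reduction uses a factorization $r+1=3k$ with $k\ge2$, while in the polynomial cases $r=2$ and $r=4$ the number $r+1$ is prime. Is \Root{r}{2r+2} solvable in polynomial time whenever $r+1$ is prime? The first case to consider is $r=6$. It would also be interesting to know whether the problem can be solved in quasipolynomial time for every fixed $r$.

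\end{document}
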